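\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\II}{I\hspace{-0.2em}I}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\d}{\partial}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\llc}{\mathbin{\llcorner}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
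\newcommand{\adm}{\mathcal{A}}
\newcommand{\admo}{\mathcal{A}^{\mathrm{or}}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Will}{\mathcal{W}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Sharp range and weak solutions for the Canham-Helfrich flow]{The varifold Canham-Helfrich flow:\\ sharp parameter range and weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all parameters for which the Canham-Helfrich functional has Generalized Minimizing Movements in Wasserstein spaces of varifolds, from every initial state and in every container. For oriented curvature varifolds the condition is $-2\beta<\gamma<0$. If curvature is required of the unoriented varifold only, the spontaneous curvature must vanish as well. For the quadratic Euclidean cost, we show that Generalized Minimizing Movements solve the equations of an inextensible membrane as long as they are embedded. Among branched immersions of bounded genus they do so globally in time, for arbitrary initial energy.
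\end{abstract}

\maketitle

\section{Introduction}

The bending of a lipid membrane is commonly described by the {\it Canham-Helfrich energy} \cite{Canham,Helfrich}
\begin{equation}\label{eq:ECH}
\int_M\Big(\frac\beta2(H-H_0)^2+\gamma K\Big)\dint\Haus^2 .
\end{equation}
Here $M\subset\RR^3$ is a closed oriented surface, $H$ and $K$ are the sum and the product of its principal curvatures, $\beta>0$ and $\gamma$ are rigidities, and $H_0$ is the spontaneous curvature.

{\sc Brazda, Kru\v z\'ik, \& Stefanelli} \cite{BKS} introduced a global evolution for \eqref{eq:ECH}. It consists of {\it Generalized Minimizing Movements} (GMMs) of varifolds of fixed mass in a compact container $Q$, with respect to a Wasserstein distance $W_p$. Their main theorem \cite[Thm.~4.2]{BKS} asserts existence for
\begin{equation}\label{eq:old}
-\tfrac65\beta<\gamma<0 .
\end{equation}
It leaves open what the exact range of parameters is, and whether the curves so obtained satisfy a differential equation. This paper addresses both questions.

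We first recall some related work. In the stationary case, condition \eqref{eq:old} comes from {\sc Brazda, Lussardi, \& Stinner}'s coauthored setting of curvature varifolds, more precisely from \cite{BLS}. The wider range $-2\beta<\gamma<0$, in which the integrand is coercive in the principal curvatures, is used by {\sc Bellettini \& Mugnai} \cite{BM} for diffuse interfaces and by {\sc Kubin, Lussardi, \& Morandotti} \cite{KLM} for generalized Gauss graphs. The role of the sign of $\gamma$ is discussed by {\sc Wojtowytsch} \cite{Woj}. For $\gamma=0$, {\sc Mondino \& Scharrer} \cite{MS} minimize among branched spheres. {\sc Scharrer} \cite{Sch} proves lower semicontinuity for limits of boundaries of sets under an $L^2$ curvature bound, and shows by examples that the bound is needed.

In the evolutionary case, global results for the classical $L^2$ flow rely on energy thresholds. We refer to {\sc Kuwert \& Sch\"atzle} \cite{KS} and {\sc Palmurella \& Rivi\`ere} \cite{PR} for $H_0=0$, and to {\sc Schlierf} \cite{Schl} and {\sc Rupp, Scharrer, \& Schlierf} \cite{RSS} for $H_0\ne0$. We are not aware of an earlier result identifying an equation for the GMMs of \cite{BKS}.

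Our first result is a classification (Theorem \ref{thm:range}). Two classes of varifolds have to be distinguished. In the class $\adm$ of \cite{BKS}, the integration by parts formula defining curvature is imposed on the unoriented varifold. In the subclass $\admo$, which goes back to {\sc Hutchinson} \cite{Hut}, it is imposed on the oriented one. GMMs exist for all containers and all initial states
\begin{align*}
&\text{in }\admo\quad\text{if and only if}\quad -2\beta<\gamma<0,\\
&\text{in }\adm\phantom{{}^{\mathrm{or}}}\quad\text{if and only if}\quad -2\beta<\gamma<0\ \text{ and }\ H_0=0 .
\end{align*}
Sufficiency follows from known compactness theory once the algebraic structure of the curvature is used. The work lies in the converse, where the energy may be bounded below and the incremental problem still has no solution. The second line shows that, for $H_0\neq0$, the class $\adm$ in \cite[Thm.~4.2]{BKS} has to be replaced by a smaller one. In $\adm$ the orientation can switch where two sheets cross, and this destroys lower semicontinuity.

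Our second result concerns the quadratic Euclidean cost (Theorem \ref{thm:weak}). Every GMM solves a weak formulation of the flow of a locally inextensible membrane at almost every time at which it is embedded. If the scheme is run among branched immersions of bounded genus, the equation holds at almost every time without any proviso, and $\gamma=0$ is allowed. Thus a global weak solution starts from every closed oriented immersed surface, whatever its energy. This flow differs from the $L^2$ flow, because rotating the normal also dissipates energy. The main point is to pass to the limit in terms that are quadratic in the curvature. We use the conservation laws of {\sc Rivi\`ere} \cite{Riv}, whose inhomogeneous version is studied by {\sc Bernard, Wheeler, \& Wheeler} \cite{BWW}, together with a bound on the surface tension that survives changes of topology.

Two questions are not settled here. The containers in Propositions \ref{prop:flip}--\ref{prop:zero} are thin sets, and we do not decide these three cases for $Q=\RR^3$. Nor do we know whether a GMM without genus restriction solves the equation at times when it has infinitely many points of self-contact.

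Section \ref{sec:2} lists the results that we quote, and Section \ref{sec:3} deals with lower semicontinuity. The classification is proved in Section \ref{sec:4} and the flow equation in Section \ref{sec:5}.

\section{Notation and preliminaries}\label{sec:2}

\subsection{Varifolds}

We write $z=(x,\nu)\in\RR^3\times\SS^2$, $P=I-\nu\otimes\nu$, and $q(x,\nu)=(x,P)$. An {\it oriented integral varifold} is a measure
$$V=(\Haus^2\llc M)\otimes(\theta^+\delta_{\nu^M}+\theta^-\delta_{-\nu^M}),$$
where $M$ is rectifiable with unit normal $\nu^M$ and $\theta^\pm$ take values in $\NN_0$. Its spatial marginal is $\mu_V$, and $T_V$ is the current on $M$ with multiplicity $\theta^+-\theta^-$. The area of a surface $M$ is denoted by $|M|$.

The unoriented varifold $U=q_\sharp V$ is a {\it curvature varifold with boundary} \cite{Man} if there are $A\in L^1_{\rm loc}(U)$ and a vector measure $\d U$ such that, summing over repeated indices,
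\begin{equation}\label{eq:AV}
\int\big(P_{ij}\d_j\varphi+A_{ijk}\d_{P_{jk}}\varphi+A_{jij}\varphi\big)\dint U=-\int\varphi\dint(\d U)_i\qquad\text{for all }\varphi=\varphi(x,P)\in C^1_c .
\end{equation}
By {\sc Mantegazza}'s {\it locality theorem} \cite[Sec.~5]{Man}, the tangent projection is then approximately differentiable and $A_{ijk}=\nabla_iP_{jk}$ almost everywhere, where $\nabla$ is the tangential gradient. In particular, two curvature varifolds have the same curvature almost everywhere on their overlap. Differentiating $P=P^\top=P^2$, we see that $\II_{ij}(x,\nu):=A_{ijk}\nu_k$ satisfies
\begin{equation}\label{eq:structure}
\II=P\,\II\,P,\qquad A_{ijk}=\II_{ij}\nu_k+\II_{ik}\nu_j .
\end{equation}
We set
$$H=\tr\II,\qquad \II^\circ=\II-\tfrac12HP,\qquad K=\tfrac12(H^2-|\II|^2),\qquad \Will(V)=\tfrac14\int H^2\dint V.$$
By \eqref{eq:structure} one has $A_{jij}=H\nu_i$ and $|A|^2=2|\II|^2$, so these quantities agree with those of \cite{BKS}.

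Suppose that $\d U=0$ and that, in some open set, $\mu_V$ is carried by a connected, properly embedded, smooth surface. Tangential variations show that $\theta^++\theta^-$ is constant on this surface. If $\d T_V=0$, so is $\theta^+-\theta^-$. We refer to these facts as {\it constancy}.

For integral varifolds without boundary and with $H\in L^2$, the monotonicity formula \cite{Sim}, \cite[App.~A]{KS} shows that the density $\Theta(x)=\lim_{r\to0}\mu_V(B_r(x))/(\pi r^2)$ exists everywhere, and that
\begin{equation}\label{eq:mono}
r^{-2}\mu_V(B_r(x))+\int_{B_r(x)}H^2\dint\mu_V\ge c>0\qquad\text{for }x\in\supp\mu_V .
\end{equation}
If $V$ is defined in all of $\RR^3$ and has finite mass, its support is therefore compact. Moreover, in that case
\begin{equation}\label{eq:upper}
\mu_V(B_r(x))\le Cr^2\,\Will(V),\qquad 4\pi\Theta\le\Will(V).
\end{equation}
We put $\sing V=\{x\in\supp\mu_V:\Theta(x)\ne1\}$ and call $V$ {\it embedded} if this set is empty.

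\subsection{Weak immersions}\label{ssec:imm}

Let $\DD_r\subset\RR^2$ be the disc of radius $r$ about the origin, and $\DD=\DD_1$. A {\it weak conformal immersion} of a Riemann surface $\Omega$ is a map $f\in W^{2,2}_{\rm loc}(\Omega;\RR^3)$ such that $\d_if\cdot\d_jf=e^{2u}\delta_{ij}$ with $u\in L^\infty_{\rm loc}$ in every chart. Pushing its area measure forward by $(f,\nu)$, where $\nu$ is the normal, gives a varifold $V_f$. We call $f$ a {\it branched immersion} of a closed Riemann surface $\Sigma$ if it is a weak conformal immersion off a finite set and $1+|\II|^2$ is integrable.

We use the following standard facts \cite{KL,MuSv,Riv2}. Weak conformal immersions are locally bi-Lipschitz, and the density of $V_f$ counts preimages. A branched immersion with $b$ branch points, counted with their orders, satisfies
\begin{equation}\label{eq:GB}
\int K\dint V_f=2\pi(\chi(\Sigma)+b).
\end{equation}
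A locally Lipschitz $W^{2,2}_{\rm loc}$ map with locally uniformly nondegenerate induced metric is a weak conformal immersion for the complex structure of that metric. Finally, the Michael-Simon inequality
\begin{equation}\label{eq:MS}
\|h\|_{L^2}\le C_0\int_\Omega\big(|\nabla h|+|Hh|\big)
\end{equation}
holds for compactly supported $h\in W^{1,2}(\Omega)$, with respect to the induced metric. It follows by applying the isoperimetric inequality \cite[7.1]{All} to the superlevel sets of $|h|$.

\subsection{Compactness and regularity}

The first statement is \cite[Thm.~1]{CL}, with the description of the convergence given after that theorem.

\begin{theorem}[Compactness, {\sc Chen \& Li}]\label{thm:CL}
Let $f_m$ be branched immersions of a closed connected oriented surface $\Sigma$, with varying complex structures and with bounded images, areas, and Willmore energies. Along a subsequence, there are a branched immersion $f$ of a closed surface $\Sigma'$, possibly disconnected or empty, a finite set $S\subset\Sigma'$, open sets $\Sigma_m'$ increasing to $\Sigma'\setminus S$, and orientation preserving embeddings $\iota_m\colon\Sigma_m'\to\Sigma$, such that $f_m\circ\iota_m\wto f$ in $W^{2,2}_{\rm loc}(\Sigma'\setminus S)$ and the area of $f_m$ tends to that of $f$.
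\end{theorem}

The second is the main theorem of \cite{BZ}, rescaled and restricted to a smaller disc, see also \cite{RS}.

\begin{theorem}[Regularity, {\sc Bi \& Zhou}]\label{thm:BZ}
There are $\veps_1,c_1>0$ with the following property. Let $V$ be an integral varifold without boundary in $B_r(x)$ such that $x\in\supp\mu_V$, $\mu_V(B_r(x))\le(1+\veps_1)\pi r^2$, and $\int H^2\dint\mu_V\le\veps_1$. Then there is a bi-Lipschitz weak conformal immersion $f$ of $\DD$ onto a relatively open subset of $\supp\mu_V$, on which $\Theta=1$, with
$$\supp\mu_V\cap B_{c_1r}(x)\subset f(\DD_{1/2}),\qquad \|f-x\|_{W^{2,2}(\DD)}+\|u\|_{L^\infty(\DD)}\le C(r).$$
\end{theorem}

\subsection{Wasserstein space}

Fix $m_0>0$, $p\in[1,\infty)$, and a closed {\it container} $Q\subset\RR^3$. Let $d$ be either the Euclidean distance on $\RR^3\times\SS^2\subset\RR^6$ or the distance $|x-x'|+|\nu-\nu'|$ used in \cite{BKS}. We denote by $\cV$ the set of measures on $Q\times\SS^2$ with mass $m_0$ and finite $p$-th moment, and let
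$$W_p^p(V,V')=\min_\lambda\int d^p(z,z')\dint\lambda(z,z'),$$
where $\lambda$ ranges over the couplings of $V$ and $V'$. The space $(\cV,W_p)$ is complete, its closed balls are sequentially weakly-$\ast$ compact, and $W_p$ is weakly-$\ast$ lower semicontinuous \cite[Ch.~7]{AGS}. Weakly-$\ast$ convergent sequences in $\cV$ are tight, since the mass is fixed. If $Q$ is compact, $W_p$ metrizes this convergence.

\section{Canham-Helfrich functional}\label{sec:3}

The class $\adm$ consists of the oriented integral varifolds $V\in\cV$ such that $\d T_V=0$ and $q_\sharp V$ is a curvature varifold with zero boundary. We denote by $\admo$ the set of $V\in\adm$ such that
\begin{equation}\label{eq:or}
\int\big(P\,\nabla_x\varphi-\II\,\nabla_\nu\varphi+H\nu\,\varphi\big)\dint V=0\qquad\text{for all }\varphi\in C^1_c(\RR^3\times\SS^2),
\end{equation}
compare \cite{Hut,DS}. For $\varphi$ even in $\nu$, this is \eqref{eq:AV}. Branched immersions satisfy \eqref{eq:or} by the divergence theorem, after cutting off the branch points.

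The Canham-Helfrich energy of $V\in\adm$ is
\begin{align}
F(V)&=\int\Big(\frac\beta2(H-H_0)^2+\gamma K\Big)\dint V\nonumber\\
&=\int\Big(\frac{2\beta+\gamma}4H^2-\frac\gamma2|\II^\circ|^2-\beta H_0H+\frac\beta2H_0^2\Big)\dint V.\label{eq:F}
\end{align}
For $-2\beta<\gamma\le0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:lower}
F(V)\ge(2\beta+\gamma)\Will(V)-2\beta|H_0|\sqrt{m_0\Will(V)}+\frac\beta2H_0^2m_0 .
\end{equation}
Hence $F$ is bounded below and controls $\Will$. If in addition $\gamma<0$, it controls $\|\II\|_{L^2(V)}$ by \eqref{eq:F}.

\begin{prop}[Lower semicontinuity]\label{prop:lsc}
Let $V_m\in\adm$ and $V_m\wto^\ast V\in\cV$, with $\|\II\|_{L^2(V_m)}$ bounded.
\begin{enumerate}[\rm(i)]
\item One has $V\in\adm$. The integrals of $H^2$ and $|\II^\circ|^2$ are lower semicontinuous along the sequence, also with a nonnegative continuous weight depending on $x$.
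\item If $V_m\in\admo$, then $V\in\admo$ and $\int H\dint V_m\to\int H\dint V$.
\end{enumerate}
\end{prop}

\begin{proof}
By the compactness theorems \cite[Thm.~3.1]{Hut} and \cite[Thm.~6.1]{Man}, we have $V\in\adm$ and $A\,q_\sharp V_m\wto^\ast A\,q_\sharp V$. Through $\II_{ij}=A_{ijk}\nu_k$, both $H^2$ and $|\II^\circ|^2$ are nonnegative quadratic forms in $A$ that depend continuously on $P$. Lower semicontinuity follows from \cite[Thm.~4.4.2]{Hut}.

For (ii) we cut along a level set of the normal, as in \cite{Sch}. Along a subsequence, $\II\,V_m\wto^\ast B\,V$ with $B=PBP\in L^2(V)$, and \eqref{eq:or} holds for $V$ with $B$ and $\tr B$ in place of $\II$ and $H$. It suffices to show that $B=\II$. Fix $e\in\SS^2$. For almost every $t\in(0,1)$,
$$\limsup_{h\downarrow0}\frac1h\int_{\{t<\nu\cdot e<t+h\}}|B|\dint V<\infty .$$
Test with $\varphi(x,P)\zeta_h(\nu\cdot e)$, where $\zeta_h$ rises from $0$ to $1$ on $[t,t+h]$ with slope at most $2/h$, and let $h\to0$. This shows that $q_\sharp(V\llc\{\nu\cdot e>t\})$ is a curvature varifold with boundary, with curvature $B_{ij}\nu_k+B_{ik}\nu_j$. By locality, $B=\II$ on $\{\nu\cdot e>t\}$. Finitely many such caps cover $\SS^2$.
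\end{proof}

\section{Varifold setting}\label{sec:4}

We state the classification in Subsection \ref{ssec:GMM}. The other subsections contain the counterexamples.

\subsection{Generalized Minimizing Movements}\label{ssec:GMM}

Given a class $\cC\subset\adm$, let $G(V)=F(V)$ if $V\in\cC$ and the integrand in \eqref{eq:F} is integrable, and let $G=\infty$ elsewhere in $\cV$. A {\it discrete solution} with step $\tau>0$ is a sequence such that $V_\tau^0=V^0$ and $V^n_\tau$ minimizes
$$G_\tau(\,\cdot\,;V_\tau^{n-1})=G+\frac1{2\tau}W_p^2(\,\cdot\,,V_\tau^{n-1}).$$
Its interpolant is $\overline V_\tau(t)=V_\tau^{\lceil t/\tau\rceil}$.

\begin{definition}[GMM, {\cite[Def.~2.0.6]{AGS}}]
A curve $V\colon[0,\infty)\to\cV$ is a {\em GMM in $\cC$} starting from $V^0$ if there are discrete solutions with steps $\tau_m\to0$ such that $\overline V_{\tau_m}(t)\wto^\ast V(t)$ for all $t\ge0$.
\end{definition}

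For compact $Q$ and $\cC=\adm$, this is the notion of \cite{BKS}.

\begin{theorem}[Sharp range]\label{thm:range}
Let $\beta,m_0>0$, $\gamma,H_0\in\RR$, $p\in[1,\infty)$, and $\cC\in\{\admo,\adm\}$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item One has $-2\beta<\gamma<0$, and $H_0=0$ if $\cC=\adm$.
\item For every closed $Q\subset\RR^3$, a GMM in $\cC$ starts from every $V^0$ with $G(V^0)<\infty$.
\item The same holds for every compact $Q\subset\RR^3$.
\end{enumerate}
In this case, every GMM belongs to $AC^2_{\rm loc}([0,\infty);\cV)$, stays in $\cC$, and satisfies $F(V(t))\le F(V^0)$.
\end{theorem}

\begin{proof}
Assume (i). By \eqref{eq:F}, \eqref{eq:lower}, and Proposition \ref{prop:lsc}, $G$ is bounded below and sequentially weakly-$\ast$ lower semicontinuous on $\cV$. These are the hypotheses of \cite[Cor.~2.2.2 and Prop.~2.2.3]{AGS}, with the weak-$\ast$ topology as auxiliary topology. They yield (ii) and the last assertion. Clearly (ii) implies (iii).

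If (i) fails, one of Propositions \ref{prop:unb}--\ref{prop:zero} below applies. Each provides a compact $Q$ and a state $V^0$ with $G(V^0)<\infty$ such that
\begin{equation}\label{eq:NE}
G_\tau(\,\cdot\,;V^0)\ \text{ has no minimizer for any sufficiently small }\tau .
\end{equation}
Then no GMM starts from $V^0$, and (iii) fails.
\end{proof}

\subsection{Unbounded energies}

\begin{prop}[No lower bound]\label{prop:unb}
Let $\gamma\notin[-2\beta,0]$, or let $\gamma=-2\beta$ and $H_0\ne0$. If $Q$ has an interior point, then \eqref{eq:NE} holds for both classes and every $V^0$.
\end{prop}

\begin{proof}
Let $M$ be a closed oriented surface of area $m_0$. Shrink it by the factor $N^{-1/2}$, give it multiplicity $N$, and place it near an interior point of $Q$. These varifolds stay at bounded distance from $V^0$ and have energy
$$N\Big(2\beta\Will(M)+\gamma\int_MK\Big)-\sqrt N\,\beta H_0\int_MH+\frac\beta2H_0^2m_0 .$$
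If $\gamma\le-2\beta$, this tends to $-\infty$ for a suitably oriented sphere. If $\gamma>0$, it does so for a surface of large genus with $\Will(M)<8\pi$, which exists by \cite{Kus}.
\end{proof}

\subsection{Reversals of orientation}

\begin{prop}[Spontaneous curvature in $\adm$]\label{prop:flip}
Let $H_0\ne0$, $\gamma\in\RR$, and $\cC=\adm$. Let $V^0$ be a round sphere with $\theta^+=\theta^-=1$. Then \eqref{eq:NE} holds for some compact $Q$.
\end{prop}

\begin{proof}
We only use that $W_p$ metrizes weak-$\ast$ convergence. After a dilation, we may thus assume that $m_0=8\pi$ and that $V^0$ is carried by the unit sphere $\Gamma_0$.

{\it Step 1: Crossing spheres.} For $j\ge2$ let $u_j(\omega)=j^{-2}\sin(j\omega_3)$ on $\Gamma_0$. Zero is a regular value of $u_j$. For $c\in(0,1]$ consider the radial graphs of $1\pm cu_j$, dilated by a common factor so that their total area is $8\pi$. They cross transversally and divide space into an exterior, a core containing the origin, and finitely many lenses. Orient the boundary of each lens either outwards or inwards. Every such choice gives a varifold with $\d T_V=0$ for which $q_\sharp V$ is a sum of two smooth closed surfaces. Let $e_j(c)$ be the least energy among these choices. It is continuous in $c$ and tends to $F(V^0)$ as $c\to0$.

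As $j\to\infty$, the two graphs tend to $\Gamma_0$ in $C^1$. With respect to the outer normal, their mean curvatures are
$$-2\mp c\,(1-\omega_3^2)\sin(j\omega_3)+o(1).$$
The Gauss term equals $8\pi\gamma$. Orienting all lenses alike, according to the sign of $H_0$, we get
$$e_j(c)\le F(V^0)-2c\beta|H_0|\int_{\Gamma_0}(1-\omega_3^2)|\sin(j\omega_3)|\dint\Haus^2+Cc^2+o(1).$$
The integral has a positive limit. Hence there are $c_*>0$ and $e_*<F(V^0)$ with $e_j(c_*)\le e_*$ for large $j$. For large $j$, choose $c_j\in(0,c_*)$ with $e_j(c_j)=e_*+1/j$, and call the corresponding surfaces $\Gamma_j^\pm$. Their areas are $4\pi\pm a_j$ with $|a_j|<1$.

We now perturb the pairs one after the other, by arbitrarily small dilations and translations of each surface that preserve the total area of the pair. By Sard's theorem, we can arrange that no two of the surfaces $\Gamma_0,\Gamma_j^\pm$ are anywhere tangent. We also arrange that the numbers $|a_j|$ are positive and distinct, that the lenses persist, and that the least energies $e_j$ still satisfy $e_*<e_j\to e_*$. Let $V_j$ realize $e_j$. Since $q_\sharp V_j\wto^\ast q_\sharp V^0$ and $T_{V_j}\to0$, we have $V_j\wto^\ast V^0$.

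{\it Step 2: The container.} Let $Q$ be the union of all these surfaces, which is compact, and let $V\in\adm$. The lifts of the surfaces to the space of pairs $(x,P)$ are disjoint compact sets that accumulate only at the lift of $\Gamma_0$. Localizing \eqref{eq:AV} in $(x,P)$ and using constancy, we find that $q_\sharp V$ has constant multiplicity on each $\Gamma_j^\pm$. Only finitely many of these multiplicities are nonzero, so the multiplicity on $\Gamma_0$ is constant too. The mass constraint leaves two possibilities: $q_\sharp V$ is twice $\Gamma_0$, or it is $\Gamma_j^++\Gamma_j^-$ for some $j$.

The cycle $T_V$ is the boundary of a compactly supported integer valued function $n_V$, which is locally constant off $\supp\mu_V$. The value $n_V(0)$ depends continuously on $V$ and vanishes for $V^0$. So the varifolds with $n_V(0)\ne0$ have distance from $V^0$ bounded away from zero. As $F\ge8\pi\gamma$, they satisfy $G_\tau(V;V^0)>e_*$ for small $\tau$.

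If $n_V(0)=0$, then either $V=V^0$, or $n_V=\pm1$ on each lens of some pair and $F(V)\ge e_j$. Again $G_\tau(V;V^0)>e_*$. On the other hand, $G_\tau(V_j;V^0)\to e_*$, so the infimum is not attained.
\end{proof}

The curvatures of the $V_j$ are uniformly bounded. Thus, for $H_0\ne0$, the energy is not lower semicontinuous on $\adm$ under curvature varifold convergence. This is the property on which the proof of \cite[Thm.~4.2]{BKS} relies.

\subsection{The endpoint $\gamma=-2\beta$}

At both endpoints, we improve any candidate minimizer by a small modification. Let $Q$ be compact, and let $V'$ arise from $V$ by moving a mass $m$ by a distance at most $r$. Then
\begin{equation}\label{eq:move}
W_p^2(V',V^0)\le W_p^2(V,V^0)+C\big(mr+m^{2/p}r^2\big),
\end{equation}
with $C$ independent of $V'$. For $V=V^0$ this is immediate. Otherwise, $W_p^p$ increases by at most $Cmr$ because $d^p$ is Lipschitz on $(Q\times\SS^2)^2$, and $t\mapsto t^{2/p}$ is locally Lipschitz on $(0,\infty)$.

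\begin{prop}[Fragmentation]\label{prop:dust}
Let $\gamma=-2\beta$ and $H_0=0$. Then \eqref{eq:NE} holds in both classes for some compact $Q$ and some $V^0$.
\end{prop}

\begin{proof}
Here $F(V)=\beta\int|\II^\circ|^2\dint V$. Fix $0<\alpha<\min\{1/2,2/p\}$. For $j\ge1$, let $E_j$ be an ellipsoid of area $3m_04^{-j}$ with axes in the ratio $1:1:1+\eta_j$, where $\eta_j=2^{-j(1+\alpha)}$. Center it at $(R2^{-j},0,0)$, with $R$ so large that the $E_j$ are disjoint. Its energy is $e_j=(c+o(1))\eta_j^2$ with $c>0$. Let $Q=\{0\}\cup\bigcup_jE_j$, and let $V^0\in\admo$ be the sum of the outward oriented $E_j$.

By constancy, any $V\in\adm$ consists of $k_j\in\NN_0$ oriented copies of each $E_j$, with $\sum_jk_j4^{-j}=1/3$. Since $1/3$ is not dyadic, $k_j\ge1$ for infinitely many $j$. For such $j$, replace one copy of $E_j$ by four equally oriented copies of $E_{j+1}$. This preserves the class. If $j$ is large, it lowers the energy by
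$$e_j-4e_{j+1}\ge c'4^{-j(1+\alpha)},\qquad c'>0.$$
Up to scaling, $E_j$ is smoothly $O(\eta_j)$-close to a sphere. So there is a map $E_j\to E_{j+1}$ with constant Jacobian that moves points and normals by at most $C2^{-j}$. By \eqref{eq:move}, the distance term increases by at most $C\tau^{-1}(4^{-3j/2}+4^{-j(1+2/p)})$. For large $j$ this is less than the gain, so $V$ is not a minimizer.
\end{proof}

\subsection{The endpoint $\gamma=0$}

\begin{prop}[Formation of necks]\label{prop:zero}
Let $\gamma=0$ and $H_0\in\RR$. Then \eqref{eq:NE} holds in both classes for some compact $Q$ and some $V^0$.
\end{prop}

\begin{proof}
Take a closed connected embedded surface $M$ containing a flat square. In the interior of the square choose disjoint closed discs $D_j$, of small radii $r_j$, converging to a point outside all of them. Let $M'$ be the complement in $M$ of the discs and of this point.

Over $D_j$ place copies $\Gamma_j$ and $S_j$, scaled by $r_j$, of the two surfaces of Lemma \ref{lem:necks} below, for $t=t_02^{-j}$ with $t_0$ small and $\Lambda=1/r_j$. The numbers $\delta_j=\Will(\Gamma_j)>0$ are summable and independent of $r_j$. We choose the radii so that $(r_j+r_j^{4/p})/\delta_j\to0$. Then
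$$|S_j|=2|\Gamma_j|,\qquad \Will(S_j)\le\delta_j,\qquad \int_{S_j}|\II|\dint\Haus^2\ge1 .$$
Let $Q$ be the closure of $M'\cup\bigcup_j(\Gamma_j\cup S_j)$. The closure of $M'\cup\bigcup_j\Gamma_j$ is a surface of class $C^1\cap W^{2,2}$. Let $V^0\in\admo$ be this surface with $\theta^+=\theta^-=1$. A fixed dilation, which only affects constants, makes its mass equal to $m_0$.

Any $V\in\adm$ has constant multiplicities $k$, $g_j$, $n_j$ on $M'$, $\Gamma_j$, $S_j$. The first variation has no singular part along $\d D_j$, so $k=g_j+2n_j$. Hence the mass is $km_0/2$, and $k=2$. Since $\II\in L^1(V)$, we have $n_j=0$ and $g_j=2$ for all large $j$.

The varifolds with $\theta^+\ne\theta^-$ on $M'$ have distance from $V^0$ bounded away from zero. As $F\ge0$, they are not minimizers for small $\tau$. For any other $V$, the condition $\d T_V=0$ gives $\theta^+=\theta^-=1$ on $\Gamma_j$ for large $j$. Replacing this double sheet by $S_j$ preserves the class and the mass. Since $|\int_{S_j}H|\le Cr_j$, estimate \eqref{eq:move} shows that $G_\tau(\,\cdot\,;V^0)$ changes by at most
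$$-2\beta\delta_j+Cr_j+C\tau^{-1}\big(r_j^2+r_j^{4/p}\big).$$
This is negative for large $j$.
\end{proof}

It remains to construct the surfaces. The building block is a catenoid with flattened ends, familiar from {\sc Brakke}'s example \cite[Sec.~6.1]{Bra}.

\begin{lemma}[Necks]\label{lem:necks}
There is $\psi\in C^\infty(\RR^2)$, positive on $\DD$ and zero elsewhere, with the following property. Let $t>0$ be small and let $\Gamma$ be the graph of $t\psi$ over $\DD$. For every $\Lambda>0$ there is a connected oriented smooth surface $S$, properly embedded in $\DD\times\RR$ and lying strictly between $\{x_3=-1\}$ and $\Gamma$, such that
$$|S|=2|\Gamma|,\qquad \Will(S)\le\Will(\Gamma),\qquad \int_S|\II|\dint\Haus^2\ge\Lambda .$$
Near $\d\DD$, it consists of two oppositely oriented graphs that extend smoothly by zero.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta\colon\RR^2\to[0,1]$ that is positive exactly on $\DD$ and equals $1$ on $\DD_{1/2}$. Fix also a nonzero $0\le\phi\in C_c^\infty(\DD\setminus\overline{\DD}_{1/2})$. Adding to $\zeta$ a nonnegative, rapidly oscillating test function, we find $\psi\ge\zeta$ with
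$$\frac{\int|\Delta\psi|^2}{\int|\nabla\psi|^2}>2\,\frac{\int|\Delta\phi|^2}{\int|\nabla\phi|^2}.$$
Let $\Phi_s$ be the graph of $-s\phi$ over $\DD$, and define $s_0>0$ by $\pi+|\Phi_{s_0}|=2|\Gamma|$. As $t\to0$, one has $s_0^2\int|\nabla\phi|^2=(2+o(1))\,t^2\int|\nabla\psi|^2$. Therefore $\Will(\Phi_{s_0})<\Will(\Gamma)$ for small $t$.

Let $\eta$ be a cutoff function equal to $1$ on $[0,1/2]$ and to $0$ near $1$. For small $\rho$ put
$$a=\frac{\rho^2}{|\log\rho|^{1/2}},\qquad y(r)=\int_a^r\frac{a\,\eta(r'/\rho)}{\sqrt{r'^2-a^2}}\dint r',\qquad h=y(\rho)\le Ca|\log\rho| .$$
Start from the graphs of $h\zeta$ and $-h\zeta-s\phi$. Choose disjoint discs of radius $\rho$ in $\DD_{1/2}$, in number comparable to $\rho^{-2}$. Over each of them, replace the two flat sheets by the surface of revolution $\{x_3=\pm y(r),\ a\le r\le\rho\}$.

Each inserted piece is a catenoid for $r\le\rho/2$ and has $|H|\le Ca/\rho^2$ elsewhere. It changes the area by $O(a^2|\log\rho|)$ and contributes at least $ca|\log\rho|$ to $\int|\II|$. As $\rho\to0$, the resulting surface thus satisfies, uniformly for $s$ near $s_0$,
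$$|S|\to\pi+|\Phi_s|,\qquad \Will(S)\to\Will(\Phi_s),\qquad \int_S|\II|\dint\Haus^2\ge c|\log\rho|^{1/2}.$$
Since $|\Phi_s|$ is strictly increasing, we can choose $s=s(\rho)\to s_0$ with $|S|=2|\Gamma|$. All requirements hold for small $\rho$.
\end{proof}

\section{Flow equation}\label{sec:5}

From now on $p=2$, $d$ is the Euclidean distance, and $Q=\RR^3$. After stating the result, we derive the discrete equation in Subsection \ref{ssec:EL} and pass to the limit in Subsections \ref{ssec:sheets}--\ref{ssec:proof}. A local compactness lemma is postponed to Subsection \ref{ssec:local}.

\subsection{Weak solutions}

For $g\in\NN_0$, let $\cS^g\subset\admo$ be the set of varifolds of mass $m_0$ induced by branched immersions of closed surfaces all of whose components have genus at most $g$. We consider two cases:
\begin{enumerate}[\rm(a)]
\item $\cC\in\{\admo,\adm\}$, under condition (i) of Theorem \ref{thm:range};
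\item $\cC=\cS^g$, with $-2\beta<\gamma\le0$ and $H_0\in\RR$.
\end{enumerate}

For $X\in C_c^\infty(\RR^3;\RR^3)$, the surface gradient, divergence, and Laplacian are
$$\nabla X=\D X\,P,\qquad \Div X=\tr\nabla X,\qquad \Delta X=P_{ij}\d_{ij}X+H\,\D X\,\nu .$$
The first variation of the energy, to which the Gauss term does not contribute, is
\begin{equation}\label{eq:dF}
\delta F(V;X)=\beta\int\Big((H-H_0)\big(\nu\cdot\Delta X-2\,\II:\nabla X\big)+\frac12(H-H_0)^2\Div X\Big)\dint V .
\end{equation}
A velocity $\xi=(v,w)\in L^2(V;\RR^3\times\RR^3)$ and a tension $\sigma\in L^2(V)$ satisfy the {\it force balance} on $V$ if
\begin{equation}\label{eq:FB}
\int\big(v\cdot X-\nu\cdot(\nabla X)w+\sigma\Div X\big)\dint V+\delta F(V;X)=0
\end{equation}
for all $X\in C_c^\infty(\RR^3;\RR^3)$.

\begin{theorem}[GMMs are weak solutions]\label{thm:weak}
In both cases, a GMM in $\cC$ starts from every $V^0$ with $G(V^0)<\infty$. Every such GMM stays in $\cC$ and has a square integrable velocity $\xi_t=(v_t,w_t)$, with $w_t\cdot\nu=0$, such that
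\begin{gather}
\int_0^\infty\!\!\int\big(\d_t\varphi+v_t\cdot\nabla_x\varphi+w_t\cdot\nabla_\nu\varphi\big)\dint V(t)\dint t=0\quad\text{for all }\varphi\in C_c^\infty((0,\infty)\times\RR^6),\label{eq:CE}\\
F(V(t))+\frac12\int_0^t\!\!\int|\xi_s|^2\dint V(s)\dint s\le F(V^0)\quad\text{for all }t\ge0.\label{eq:EI}
\end{gather}
Moreover, there is $\sigma_t\in L^2(V(t))$ such that $(\xi_t,\sigma_t)$ satisfies the force balance on $V(t)$
\begin{itemize}
\item in case {\rm(a)}, for almost every $t$ such that $\sing V(t)$ is finite;
\item in case {\rm(b)}, for almost every $t$.
\end{itemize}
\end{theorem}

For smooth embedded surfaces and smooth fields, \eqref{eq:CE} says that the surface moves with velocity $v$, that $\Div v=0$, and that $w=-(\nabla v)^\top\nu$ is the rate of change of the normal. The normal and tangential parts of \eqref{eq:FB} read
$$v\cdot\nu+\Div w=\sigma H-\beta\Big(\Delta H+(H-H_0)|\II|^2-\frac12H(H-H_0)^2\Big),\qquad Pv-\II w=\nabla\sigma .$$
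Thus $\sigma$ is the multiplier of local inextensibility.

\begin{corollary}[Embedded evolutions]\label{cor:emb}
In case {\rm(a)}, if $V^0$ is embedded, then every GMM is embedded, and hence solves \eqref{eq:FB}, on some interval $[0,T)$. This holds with $T=\infty$ if
$$F(V^0)<\inf_{y\ge8\pi}\Big((2\beta+\gamma)y-2\beta|H_0|\sqrt{m_0y}\Big)+\frac\beta2H_0^2m_0 .$$
\end{corollary}

\begin{proof}
Suppose that $x_k\in\sing V(t_k)$ with $t_k\to0$. We have $V(t_k)\wto^\ast V^0$ and $F(V(t_k))\le F(V^0)$. By \eqref{eq:F} and Proposition \ref{prop:lsc}, the measures $H^2\mu_{V(t_k)}$ converge to $H^2\mu_{V^0}$ together with their masses. By \eqref{eq:mono}, a subsequence of $x_k$ tends to a point of $\supp\mu_{V^0}$. There the density is one, so Theorem \ref{thm:BZ} applies to $V(t_k)$ at $x_k$ for large $k$, a contradiction.

Under the energy bound, \eqref{eq:lower} gives $\Will(V(t))<8\pi$ for all $t$. A curvature varifold of finite mass with $\II\in L^2$ and $\Will<8\pi$ is embedded \cite[Thm.~1.2]{RS}.
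\end{proof}

The theorem also shows that the flow moves. In case (b), or if $V^0$ is embedded, one has $F(V(t))<F(V^0)$ for all $t>0$ unless $V^0$ satisfies \eqref{eq:FB} with $\xi=0$. Indeed, equality forces $\xi=0$ on $(0,t)$ by \eqref{eq:EI}, and then $V$ is constant there by \eqref{eq:CE}.

\subsection{Discrete equation}\label{ssec:EL}

To each $V\in\cC$ of finite energy we attach a compact set $Z_V$ and a proper weak conformal immersion $f\colon\Omega\to\RR^3\setminus Z_V$ that induces $V$ over $\RR^3\setminus Z_V$.

In case (b), we fix a branched immersion inducing $V$ and let $Z_V$ be the image of its branch points. In case (a), we take $Z_V=\sing V$ and $\Omega=\supp\mu_V\setminus Z_V$, with the charts of Theorem \ref{thm:BZ}. Since $\d T_V=0$, each chart can be oriented like $V$. The transition maps are then bi-Lipschitz, conformal, and orientation preserving, hence holomorphic, as in \cite[Lemma~3.1]{RS}.

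A {\it variation} is a field $Y=\phi+X\circ f$, where $\phi\in C_c^\infty(\Omega;\RR^3)$ and where $X\in C_c^\infty(\RR^3;\RR^3)$ is locally constant near $Z_V$. On $Z_V$ we set $Y=X$. Formulas \eqref{eq:dF} and \eqref{eq:FB} extend to $Y$ by integrating over $\Omega$ and over the part of $V$ above $Z_V$.

\begin{lemma}[Euler-Lagrange equation]\label{lem:EL}
Let $G(V')<\infty$ and let $V$ minimize $G_\tau(\,\cdot\,;V')$. There are a Lipschitz function $\sigma=\sigma(z)$ and an optimal coupling $\lambda$ of $V$ and $V'$ such that \eqref{eq:FB} holds for all variations, with
\begin{equation}\label{eq:xi}
\xi(z)=\xi_\lambda(z):=\int\frac{z-z'}\tau\dint\lambda(z'\,|\,z).
\end{equation}
Moreover, as a function on $\Omega$, the tension satisfies
\begin{equation}\label{eq:gradsigma}
|\nabla\sigma|\le|\xi|\,(1+|\II|).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: Competitors.} Displace $V$ by $sY$, with $s$ small. Near $Z_V$ this is locally a translation, and elsewhere the result is induced by the weak immersion $f+sY$. The conditions defining $\adm$ and $\admo$ are local, so they are preserved, apart from the mass. The same holds for $\cS^g$, by Subsection \ref{ssec:imm}.

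At $s=0$, the relative derivative of the area element is $\Div Y$, and
$$\dot\nu=-(\nabla Y)^\top\nu,\qquad \dot H=\nu\cdot\Delta Y-2\,\II:\nabla Y.$$
In charts, the Gauss term is the integral of $\nu\cdot(\d_1\nu\times\d_2\nu)$. Its derivative is $3\int\dot\nu\cdot(\d_1\nu\times\d_2\nu)$, which vanishes because all three vectors are orthogonal to $\nu$. So the derivative of the energy is $\delta F(V;Y)$.

We restore the mass by a dilation with factor $1+s\kappa+O(s^2)$, where $\kappa=-(2m_0)^{-1}\int\Div Y$. This gives $V_s\in\cC$ with
$$F(V_s)=F(V)+s\big(\delta F(V;Y)+c_V\kappa\big)+O(s^2),$$
where $c_V$ does not depend on $Y$.

{\it Step 2: Transport term.} Let $\mathfrak m$ be the sum of the area measure on $\Omega$ and of $V\llc(Z_V\times\SS^2)$, so that $V=z_\sharp\mathfrak m$. Then $V_s=(z_s)_\sharp(J_s\mathfrak m)$ with $z_s=z+s\dot z+O(s^2)$ and $J_s=1+s\dot J+O(s^2)$ uniformly, where
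$$\dot z=(Y+\kappa x,\dot\nu),\qquad \dot J=\Div Y+2\kappa .$$
Put $\cT=W_2^2(\,\cdot\,,V')/(2\tau)$ and $U_s=z_\sharp(J_s\mathfrak m)$. All these measures lie in a fixed closed ball of $\RR^6$. Let $\lambda_s$ be an optimal coupling of $U_s$ and $V'$. Let $\varphi_s$ be a Kantorovich potential on the ball, for the cost $|z-z'|^2/(2\tau)$, which vanishes at the center and has a fixed Lipschitz bound. Moving the first marginal of $\lambda_s$, and using duality, we find
\begin{align*}
\cT(V_s)&\le\cT(U_s)+s\int\xi_{\lambda_s}(z)\cdot\dot z\dint\mathfrak m+O(s^2),\\
\cT(U_s)&\le\cT(V)+s\int\varphi_s(z)\dot J\dint\mathfrak m+O(s^2).
\end{align*}
Let $\cK$ be the compact convex set of pairs $(\varphi,\lambda)$ of an optimal potential, normalized in the same way, and an optimal coupling for $V$ and $V'$. Along a sequence $s\downarrow0$, the pairs $(\varphi_s,\lambda_s)$ converge to some $(\varphi,\lambda)\in\cK$. The bounded fields $\xi_{\lambda_s}$ then converge to $\xi_\lambda$ weakly in $L^2(V)$. Minimality of $V$ gives
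$$\ell(Y;\varphi,\lambda):=\delta F(V;Y)+c_V\kappa+\int\big(\xi_\lambda(z)\cdot\dot z+\varphi(z)\dot J\big)\dint\mathfrak m\ge0 .$$

{\it Step 3: One pair for all variations.} The function $\ell$ is linear in $Y$, and affine and continuous on $\cK$. For any $Y_1,\dots,Y_k$, the image of $\cK$ under $(\ell(Y_i;\cdot))_{i\le k}$ is compact and convex. By Step 2 it cannot be strictly separated from the origin, so it contains the origin. By compactness, some $(\varphi,\lambda)\in\cK$ satisfies $\ell(Y;\varphi,\lambda)=0$ for all $Y$. The terms containing $\kappa$ are a constant multiple of $\int\Div Y$. This is \eqref{eq:FB}, with $\sigma$ equal to $\varphi$ plus a constant.

Optimality of $(\varphi,\lambda)$ implies, for $V$-almost every $z$ and all $\tilde z$ in the ball,
$$\sigma(\tilde z)-\sigma(z)\le\xi(z)\cdot(\tilde z-z)+\frac{|\tilde z-z|^2}{2\tau}.$$
Taking approximate differentials on $\Omega$ yields $\mathrm d\sigma=v\cdot\mathrm df+w\cdot\mathrm d\nu$, and \eqref{eq:gradsigma} follows.
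\end{proof}

\subsection{Closedness and sheets}\label{ssec:sheets}

\begin{lemma}[Closedness]\label{lem:closed}
In case {\rm(b)}, let $V_m\in\cS^g$ have bounded energy and $V_m\wto^\ast V\in\cV$. Then $\|\II\|_{L^2(V_m)}$ and the number of branch points are bounded, $V\in\cS^g$, and $F(V)\le\liminf_mF(V_m)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, $\Will(V_m)$ is bounded. This bounds the number of components by \eqref{eq:upper}, and their diameters by \eqref{eq:mono}. Since $K\le H^2/4$ and $|\II|^2=H^2-2K$, the two asserted bounds follow from \eqref{eq:GB}.

Along a subsequence, each component has fixed genus and either stays bounded or escapes to infinity. In the latter case its area tends to zero, by tightness. Apply Theorem \ref{thm:CL} to the others and let $f$ be the union of the limits. Strong $W^{1,2}_{\rm loc}$ convergence and convergence of the areas give $V=V_f$. The embeddings $\iota_m$ show that each component has genus at most $g$. The inequality follows from Proposition \ref{prop:lsc}.
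\end{proof}

Let $\veps_0$ be the constant of Lemma \ref{lem:local} below. A {\it sheet} is a sequence of weak conformal immersions $f_m\colon\DD\to\RR^3$ with
\begin{equation}\label{eq:sheet}
\sup_m\big(\|f_m\|_{W^{2,2}(\DD)}+\|u_m\|_{L^\infty(\DD)}\big)<\infty,\qquad \int_\DD|\D\nu_m|^2\dint x\le\veps_0 .
\end{equation}

\begin{lemma}[Decomposition into sheets]\label{lem:sheets}
Let $V_m\in\cC$ have bounded energy and $V_m\wto^\ast V\in\cV$. In case {\rm(a)}, let $\sing V$ be finite. Along a subsequence, there is a finite set $Z$ such that every $x\notin Z$ is the center of a ball $B$ with the following property. For some $k\in\NN_0$ and all large $m$, one has $B\cap Z_{V_m}=\emptyset$, and there are holomorphic charts $\psi_{m,1},\dots,\psi_{m,k}\colon\DD\to\Omega_m$ with disjoint images such that
$$f_m^{-1}(B)\subset\bigcup_i\psi_{m,i}(\DD_{1/2})$$
and each sequence $(f_m\circ\psi_{m,i})_m$ is a sheet.
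\end{lemma}

\begin{proof}
Fix $\veps>0$, small compared with $\veps_0$, $\veps_1$, and the constant in \eqref{eq:mono}. We may assume that $|\II|^2\mu_{V_m}$ converges weakly-$\ast$. Let $Z$ contain the atoms of the limit of mass at least $\veps$. In case (a), add $\sing V$. In case (b), add the finitely many limit points of the sets $Z_{V_m}$ along a subsequence. Add also the image of $S$ and of the branch points under the limit $f$ from Lemma \ref{lem:closed}.

Let $x\notin Z$. In a small ball $B'$ about $x$ we have $\int_{B'}|\II|^2\dint\mu_{V_m}\le\veps$ for large $m$. We claim that, in $B'$,
$$V_m=U_{m,1}+\dots+U_{m,k}+R_m$$
with integral varifolds without boundary, where $R_m\wto^\ast0$ and each $U_{m,i}$ converges to a varifold of density one at $x$.

In case (a), take $U_{m,1}=V_m$ if $x\in\supp\mu_V$, and $R_m=V_m$ otherwise. In case (b), choose disjoint small discs $D_1,\dots,D_k$ about the points of $f^{-1}(x)$, and shrink $B'$ so that $f^{-1}(\overline{B'})\subset\bigcup_iD_i$. Since $f_m\circ\iota_m\to f$ uniformly on $\overline{D_i}$, the piece $\iota_m(D_i)$ induces a varifold $U_{m,i}$ without boundary in $B'$. The sum of these converges to $V$ in $B'$, which proves the claim.

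By \eqref{eq:mono}, $R_m$ vanishes in a fixed neighborhood of $x$ for large $m$. For a fixed small $r$, Theorem \ref{thm:BZ} applies to $U_{m,i}$ in balls of radius $r$ whose centers tend to $x$. On the image of the resulting parametrization, $U_{m,i}$ has density one, so the corresponding piece of $f_m$ is injective there. Hence the parametrization lifts to a bi-Lipschitz conformal map into $\Omega_m$, which is holomorphic if suitably oriented. Take $B=B_{c_1r/2}(x)$.
\end{proof}

\subsection{Stability of the force balance}

\begin{prop}[Stability]\label{prop:stab}
Let $V_m$ and $V$ be as in Lemma \ref{lem:sheets}. Let each $V_m$ solve an incremental problem, with $\xi_m,\sigma_m$ as in Lemma \ref{lem:EL}, and put $b_m=\|\xi_m\|_{L^2(V_m)}$. There is $C_*<\infty$ with the following property. If $b_m\to b<\infty$ and $\xi_mV_m\wto^\ast\xi V$ along some subsequence, then $(\xi,\sigma)$ satisfies the force balance on $V$ for some $\sigma$ with $\|\sigma\|_{L^2(V)}\le C_*(1+b)$.
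\end{prop}

The constant $C_*$ may depend on the whole sequence, but not on the subsequence.

\begin{proof}
Every subsequence has a further one to which Lemma \ref{lem:sheets} applies. We then cover $\RR^3\setminus Z$ by countably many of the balls $B$, and assume that all sheets converge weakly in $W^{2,2}$ and their gradients almost everywhere. The limits are weak conformal immersions, whose varifolds add up to $V$ over $B$.

{\it Step 1: The tension is bounded in measure.} Let $\tilde\sigma_m=\sigma_m/(1+b_m)$. We claim that, for the whole sequence,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{m\to\infty}V_m(\{|\tilde\sigma_m|>R\})=0 .
\end{equation}
Otherwise $V_m(\{|\tilde\sigma_m|>R_m\})\ge\delta>0$ along a subsequence, with $R_m\to\infty$. By \eqref{eq:gradsigma}, $\nabla\tilde\sigma_m$ is bounded in $L^1$. On each sheet, $\tilde\sigma_m-c_m$ is therefore bounded in $L^2(\DD)$, where $c_m$ is the mean value. By a diagonal argument, on each sheet either $c_m$ is bounded or $|c_m|\to\infty$.

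In the second case, test the discrete equation with $\phi\in C_c^\infty(\DD;\RR^3)$ and divide by $c_m(1+b_m)$. In the limit, $\int\d_if\cdot\d_i\phi\dint x=0$. So the limit $f$ of the sheet is a minimal surface.

Decrease $R_m$ so that still $R_m\to\infty$, but $R_m/c_m\to0$ for each of the countably many sheets of the second kind. Let $U\le V$ be a weak-$\ast$ limit point of $V_m\llc\{|\tilde\sigma_m|>R_m\}$. Its mass is at least $\delta$. Over each ball $B$, it is the sum of the limits of the sheets of the second kind, so it is stationary off $Z$. By \eqref{eq:upper} and a cutoff, it is stationary in $\RR^3$. As it has compact support, testing with the position vector gives $U=0$. This contradiction proves \eqref{eq:tight}.

{\it Step 2: The limit away from $Z$.} Consider now a subsequence as in the statement. Sheets have area bounded below, so \eqref{eq:tight} shows that $c_m$ is bounded on each of them. Thus $\sigma_m$ is bounded in $L^2(\DD)$ on each sheet, and we may assume that $\sigma_mV_m\wto^\ast\sigma V$ off $Z$.

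On a sheet, with $\Delta_0$ the flat Laplacian, $\delta F(V_m;\phi)/\beta$ equals
$$\int_\DD\Big((H_m-H_0)\big(\nu_m\cdot\Delta_0\phi+2\,\d_i\nu_m\cdot\d_i\phi\big)+\frac12(H_m-H_0)^2\,\d_if_m\cdot\d_i\phi\Big)\dint x .$$
After one integration by parts, the terms containing $H_0$ are bounded by $C\|\phi\|_{W^{1,2}}$. The same holds for the terms of \eqref{eq:FB} containing $\xi_m$ and $\sigma_m$. So Lemma \ref{lem:local} applies, and $H_m$ converges strongly in $L^2(\DD_{1/2})$.

On each sheet, $\II_m$ converges weakly in $L^2$. By locality, its limit is the second fundamental form of $V$. Every quadratic term in \eqref{eq:dF} contains a factor $H$. Now let $X$ be locally constant near $Z$. The support of $\D X$ is covered by finitely many balls $B$, so $X$ is a variation of $V_m$ for large $m$. Using a partition of unity, we can pass to the limit and obtain \eqref{eq:FB} for such $X$. We also get $H^2\mu_{V_m}\wto^\ast H^2\mu_V$ off $Z$.

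{\it Step 3: Bound on the tension.} Choose finitely many cutoff functions $\eta_l$, depending only on $V$, with $\sum_l\eta_l=1$ on a neighborhood $O$ of $\supp\mu_V$ and $C_0^2\int_{\supp\eta_l}H^2\dint\mu_V<1/4$. By \eqref{eq:upper}, there are $\zeta_\delta\in C_c^\infty(O\setminus Z;[0,1])$ with $\zeta_\delta\to1$ almost everywhere and $\int|\D\zeta_\delta|\dint\mu_V\to0$ as $\delta\to0$.

Let $\sigma_m^N$ be the truncation of $\sigma_m$ at $\pm N$, and $h_m=\zeta_\delta\sigma_m^N$. Apply \eqref{eq:MS} to $\eta_lh_m$. By Step 2, the term containing $H$ can be absorbed for large $m$. Summing over $l$ and using \eqref{eq:gradsigma}, we get
$$\|h_m\|_{L^2}\le C_1\Big(b_m+N\int|\D\zeta_\delta|\dint\mu_{V_m}+\|h_m\|_{L^1}\Big),$$
where $C_1$ depends only on $V$ and the energy bound. By \eqref{eq:tight} and the Cauchy-Schwarz inequality, there is $R$, independent of the subsequence, such that for large $m$
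$$\|h_m\|_{L^1}\le R(1+b_m)m_0+\frac1{2C_1}\|h_m\|_{L^2}.$$
We may assume that $\sigma_m^NV_m\wto^\ast\sigma^NV$ for all $N\in\NN$. Letting $m\to\infty$ and then $\delta\to0$ gives $\|\sigma^N\|_{L^2(V)}\le C_*(1+b)$, with $C_*=2C_1(1+Rm_0)$. The $L^2$ bounds on the sheets imply that $\sigma^N\to\sigma$ in $L^1_{\rm loc}$ off $Z$. Hence $\sigma$ satisfies the same bound.

{\it Step 4: Removing $Z$.} Let $X$ be arbitrary, and let $\eta$ be smooth with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For small $\delta$, the field
$$X_\delta=X-\sum_{a\in Z}\eta\Big(\frac{\log|x-a|}{\log\delta}\Big)\big(X-X(a)\big)$$
is locally constant near $Z$. The difference $X-X_\delta$ is bounded in $C^1$ and supported within distance $\delta$ of $Z$. By \eqref{eq:upper},
$$\int|\D^2(X-X_\delta)|^2\dint\mu_V\le C\delta^2+\frac C{|\log\delta|^2}\sum_{a\in Z}\int_{B_\delta(a)\setminus B_{\delta^2}(a)}\frac{\dint\mu_V}{|x-a|^2}\to0 .$$
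Thus \eqref{eq:FB} passes from $X_\delta$ to $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}\label{ssec:proof}

In case (a), existence is Theorem \ref{thm:range}. In case (b), the same proof applies thanks to Lemma \ref{lem:closed}.

Let $V$ be a GMM, with interpolants $V_m(t)=\overline V_{\tau_m}(t)$. Let $\xi_m(t)$ be the piecewise constant velocities from Lemma \ref{lem:EL}, and $b_m(t)$ their $L^2$ norms. On the $n$-th step, \eqref{eq:xi} gives $b_m\le W_2(V^n_{\tau_m},V^{n-1}_{\tau_m})/\tau_m$. By minimality,
$$F(V_m(t))+\frac12\int_0^tb_m^2\dint s\le F(V^0),\qquad \sum_nW_2^2(V^n_{\tau_m},V^{n-1}_{\tau_m})\le C\tau_m .$$
Along a subsequence, $b_m\wto b$ in $L^2(0,\infty)$ and $\xi_mV_m\dint t\wto^\ast\xi V\dint t$. Lower semicontinuity yields \eqref{eq:EI}. As in \cite{JKO}, Taylor's formula along the optimal coupling gives, on the $n$-th step,
$$\Big|\int\varphi\dint(V^n_{\tau_m}-V^{n-1}_{\tau_m})-\tau_m\int\D\varphi\cdot\xi_m\dint V^n_{\tau_m}\Big|\le\|\D^2\varphi\|_\infty W_2^2(V^n_{\tau_m},V^{n-1}_{\tau_m}).$$
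Summing over $n$ leads to \eqref{eq:CE}. Since $(\nu-\nu')\cdot\nu=|\nu-\nu'|^2/2$, the integral of $|w_m\cdot\nu|$ over space and time is $O(\tau_m)$. Hence $w\cdot\nu=0$.

The velocities converge only weakly in time. To obtain the force balance we use convexity, in the spirit of {\sc Rossi \& Savar\'e} \cite{RoSa}. Let $(\varphi_i)$ be dense in the unit ball of $C_0(\RR^6;\RR^6)$, and identify a vector measure $\mathfrak n$ with the sequence $(2^{-i}\langle\mathfrak n,\varphi_i\rangle)_i\in\ell^2$. Bounded weakly-$\ast$ convergent sequences then converge strongly. The pairs $y_m=(\xi_mV_m,b_m)$ converge weakly to $y=(\xi V,b)$ in $L^2(0,\infty;\ell^2\times\RR)$. By the lemmas of Mazur and Fatou, there are convex combinations such that, for almost every $t$,
\begin{equation}\label{eq:mazur}
\sum_{m\ge k}\alpha_{k,m}\,y_m(t)\to y(t)\quad(k\to\infty),\qquad \liminf_{k\to\infty}\sum_{m\ge k}\alpha_{k,m}\,b_m^2(t)<\infty .
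\end{equation}

Fix such a time $t$, with $\sing V(t)$ finite in case (a). Let $C_*$ be the constant of Proposition \ref{prop:stab} for the sequence $V_m(t)$. Let $\cK_t$ be the set of pairs $(\xi'V(t),b')$ such that $\|\xi'\|_{L^2}\le b'$ and $\xi'$ satisfies the force balance on $V(t)$ with a tension of norm at most $C_*(1+b')$. This set is convex, and it is closed by weak compactness in $L^2(V(t))$.

By Proposition \ref{prop:stab}, every subsequence of $y_m(t)$ with bounded $b_m(t)$ has a limit point in $\cK_t$. In particular, $\cK_t\ne\emptyset$ by \eqref{eq:mazur}, so that $\dist(y_m(t),\cK_t)\le C(1+b_m(t))$. Distinguishing $b_m(t)\le R$ from $b_m(t)>R$, we obtain for every $R\ge1$
$$\dist(y_m(t),\cK_t)\le o(1)+\frac{2C}R\,b_m^2(t)\qquad(m\to\infty).$$
The distance to $\cK_t$ is convex. So \eqref{eq:mazur} gives $\dist(y(t),\cK_t)\le C'/R$ for all $R$, and $y(t)\in\cK_t$. \qed

\subsection{Compactness of the mean curvature}\label{ssec:local}

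We finally prove the lemma used in Step 2 of Proposition \ref{prop:stab}. Identity \eqref{eq:curl} below is a form of the conservation laws of \cite{Riv} with a right-hand side, compare \cite{BWW}. We write it in the quaternionic notation of \cite{BFLPP}.

\begin{lemma}[Local compactness]\label{lem:local}
There is $\veps_0>0$ with the following property. Let weak conformal immersions $f_m$ satisfy \eqref{eq:sheet} and
$$\Big|\int_\DD\Big(H_m\nu_m\cdot\Delta_0\phi+\big(2H_m\d_i\nu_m+\tfrac12H_m^2\d_if_m\big)\cdot\d_i\phi\Big)\dint x\Big|\le C\|\phi\|_{W^{1,2}}$$
for all $\phi\in C_c^\infty(\DD;\RR^3)$. Then $(H_m)$ is precompact in $L^2_{\rm loc}(\DD)$.
\end{lemma}

\begin{proof}
We drop the index $m$, all bounds being uniform. Put
$$\Xi_i=\d_i(H\nu)-2H\d_i\nu-\tfrac12H^2\d_if .$$
By assumption, $\d_i\Xi_i=\d_iT_i$ with $T$ bounded in $L^2$. Hence $\Xi_1-T_1=\d_2L$ and $\Xi_2-T_2=-\d_1L$ for some $\RR^3$-valued distribution $L$. Its gradient is bounded in $W^{-1,2}+L^1\subset W^{-1,3/2}$. After subtracting a constant, $L$ is bounded in $L^{3/2}(\DD)$.

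{\it Step 1: Conservation law.} Identify $\RR^3$ with the imaginary quaternions, so that $ab=-a\cdot b+a\times b$. Writing $f_i=\d_if$, conformality and the symmetry of $\II$ give
\begin{gather*}
\nu f_1=f_2=-f_1\nu,\qquad \nu f_2=-f_1=-f_2\nu,\\
f_if_i=-2e^{2u},\qquad f_i\,\d_i\nu=e^{2u}H,\qquad \Delta_0f=e^{2u}H\nu .
\end{gather*}
Let $\eta\in C_c^\infty(\DD)$. Test the equation for $\Xi_i-T_i$ with $\eta f_i$, multiplying from the left, and sum over $i$. This is justified by mollifying $f$ in the test function, since its mixed second derivatives cancel in the terms containing $L$. We get
\begin{align*}
\int(\d_1\eta\,f_2-\d_2\eta\,f_1)L
&=-\int\Big(\d_i\eta\,f_i\nu H+\eta\big(\Delta_0f\,H\nu+2Hf_i\d_i\nu+\tfrac12H^2f_if_i+f_iT_i\big)\Big)\\
&=\int(\d_1\eta\,f_2-\d_2\eta\,f_1)H-\int\eta f_iT_i ,
\end{align*}
because the three quadratic terms add up to $(-1+2-1)e^{2u}H^2=0$. Thus $\omega_i=f_i(L-H)$ is bounded in $L^{3/2}$ and satisfies
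\begin{equation}\label{eq:curl}
\d_1\omega_2-\d_2\omega_1=f_iT_i,\qquad J\omega=\nu\omega,\qquad\text{where }J(\omega_1,\omega_2)=(\omega_2,-\omega_1).
\end{equation}

{\it Step 2: Higher integrability.} The field $\tilde\omega=\eta\omega$ and its curl are bounded in $L^{3/2}(\RR^2)$. Let $\Pi$ be the Helmholtz projection onto divergence free fields. By the Calder\'on-Zygmund and Sobolev inequalities, $\Pi\tilde\omega$ is bounded in $L^{3/2}\cap L^6$. Extend $\nu$ to $\RR^2$ by inversion in $\d\DD$, so that $|\nu|=1$ and $\|\nu\|_{BMO}\le C\sqrt{\veps_0}$. From $J(1-\Pi)=\Pi J$ and $J\tilde\omega=\nu\tilde\omega$ we get
$$\tilde\omega-J^{-1}[\Pi,\nu]\tilde\omega=\Pi\tilde\omega+J^{-1}\nu\,\Pi\tilde\omega .$$
By the theorem of {\sc Coifman, Rochberg, \& Weiss} \cite{CRW}, the commutator $[\Pi,\nu]$ has norm at most $C_s\|\nu\|_{BMO}$ on $L^s$, for $1<s<\infty$. Choose $\veps_0$ so that this norm is at most $1/2$ for $s=3/2$ and for $s=6$. The Neumann series then converges in both spaces, and $\tilde\omega$ is bounded in $L^6$.

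Since $L$ is imaginary and $H$ is real, $|H|\le|L-H|=e^{-u}|\omega_1|$. So $H$ is bounded in $L^6_{\rm loc}$. In the equation
$$\Delta_0(H\nu)=\d_i\big(2H\d_i\nu+\tfrac12H^2f_i+T_i\big),$$
the bracket is now bounded in $L^{3/2}_{\rm loc}$. Hence $H\nu$ is bounded in $W^{1,3/2}_{\rm loc}$, which embeds compactly into $L^2_{\rm loc}$. The normals converge almost everywhere along a subsequence, and the claim follows.
\end{proof}

\end{document}
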